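\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\R{{\mathbb R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[The maximum principle for the Riesz transform]{A short proof of the maximum principle for the Riesz transform with $0<s<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R^s\mu$ be the $s$-Riesz transform of a non-negative measure $\mu$ in $\R^d$ whose density is continuous and compactly supported. Eiderman and Nazarov proved that for $0<s<1$,
$$
\sup_{x\in\R^d}|R^s\mu(x)|\le C\sup_{x\in\supp\mu}|R^s\mu(x)|,\quad C=C(d,s).
$$
We give a direct, self-contained proof. It consists of one elementary inequality, applied twice, and it yields the constant $C=150\,s^{-1}(1-s)^{-2}$, which does not depend on the dimension.
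\end{abstract}
\maketitle

\section{Introduction}\label{introd}

Let $0<s<d$. Throughout the paper, $\mu$ is a non-negative measure in $\R^d$ with a continuous, compactly supported density with respect to the Lebesgue measure. Its {\it $s$-Riesz transform} is the vector field
$$
R^s\mu(x)=\int\frac{y-x}{|y-x|^{s+1}}\,d\mu(y),\quad x\in\R^d.
$$
The integral converges absolutely, since $\int|y-x|^{-s}\,d\mu(y)$ is a bounded function of $x$. We write $B(x,t)$ for the open ball with center $x$ and radius $t$.

The maximum principle for $R^s\mu$ is the following statement (see \cite[Conjecture~1.1]{EN}).

\begin{conjecture}\label{conj11}
There exists $C=C(d,s)$ such that every measure $\mu$ as above satisfies
\begin{equation}\label{f11}
\sup_{x\in\R^d}|R^s\mu(x)|\le C\sup_{x\in\supp\mu}|R^s\mu(x)|.
\end{equation}
\end{conjecture}

When $s=d-1$, the field $R^s\mu$ is harmonic off the support, and \eqref{f11} is classical. Eiderman, Nazarov, and Volberg \cite{ENV} proved \eqref{f11} for $d-1<s<d$ and smooth densities. They used it to show that, in this range, a non-zero measure supported on a set of finite $s$-dimensional Hausdorff measure cannot have a bounded Riesz transform. Their result, and the later estimates of the Wolff energy in \cite{JNRT}, are restricted to $s>d-1$ because they rely on a maximum principle.

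The case $0<s<1$ was settled by Eiderman and Nazarov \cite[Theorem~2.3]{EN}, and theirs is the only proof we know of. It goes by contradiction. A sequence of counterexamples is rescaled, and its weak limit is shown to be a non-zero reflectionless measure. This step uses a Cotlar-type inequality \cite{NTV98}, a convergence lemma of Jaye and Nazarov, and the non-homogeneous $T1$-theorem \cite{NTV03}. The contradiction then comes from the theorem of Prat and Tolsa \cite{PT} that there are no such measures. That theorem rests in turn on a variational argument and on the three-point symmetrization of the kernel \cite{P}. No value of $C$ is obtained in this way.

Our proof uses none of these results. We integrate $R^s\mu$ against the vector field
$$
\psi(y)=\frac{y-b}{r^2+|y|^2}
$$
with respect to $\mu$. The Cauchy--Schwarz inequality and the conditional negative definiteness of $|y-z|^{1-s}$ turn the result into an inequality with two free parameters, $r$ and $b$ (Lemma~\ref{le22}). One choice of the parameters bounds the ratios $\mu(B(x,t))/t^s$, and another bounds $R^s\mu$ off the support.

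Several ingredients have been used before. Lemma~\ref{le21} is due to Schoenberg \cite{S}, and we include its standard proof. Passing to a ball of (nearly) maximal density is a step in both \cite{PT} and \cite{EN}. The second half of our argument proves a Cotlar-type inequality of the kind quoted in \cite{EN} from \cite{NTV98}. Test functions of mean zero, made from coordinate functions and cutoffs, were applied to reflectionless measures in \cite[Section~10]{JN} and recently in \cite{CLL}. What appears to be new is the choice of $\psi$ and the resulting Lemma~\ref{le22}.

The whole proof is in Section~\ref{sect2}, where we obtain \eqref{f11} for $0<s<1$ and all $d\ge1$ with $C=150\,s^{-1}(1-s)^{-2}$ (Theorem~\ref{th23}).

\section{The case $0<s<1$}\label{sect2}

From now on $0<s<1$, $\mu\ne0$, and
$$
M:=\sup_{x\in\supp\mu}|R^s\mu(x)|.
$$
We first recall a classical property of the kernel $|y-z|^{1-s}$.

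\begin{lemma}[\cite{S}]\label{le21}
If $\sigma$ is a finite signed measure in $\R^d$ with compact support, then
\begin{equation}\label{f21}
\frac12\iint|y-z|^{1-s}\,d\sigma(y)\,d\sigma(z)\le\sigma(\R^d)\int|y|^{1-s}\,d\sigma(y).
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=1-s$. By homogeneity and orthogonal invariance,
$$
\int_{\R^d}\frac{1-\cos(y\cdot\xi)}{|\xi|^{d+\alpha}}\,d\xi=A|y|^\alpha,\quad 0<A<\infty.
$$
Therefore
$$
A\big(|y|^\alpha+|z|^\alpha-|y-z|^\alpha\big)=\operatorname{Re}\int_{\R^d}\frac{(1-e^{iy\cdot\xi})(1-e^{-iz\cdot\xi})}{|\xi|^{d+\alpha}}\,d\xi.
$$
Integrate this identity against $d\sigma(y)\,d\sigma(z)$. Fubini's theorem applies, because for $y,z\in\supp\sigma$ the numerator is at most a constant times $\min(1,|\xi|^2)$ in absolute value. The right-hand side becomes
$$
\int_{\R^d}\bigg|\int(1-e^{iy\cdot\xi})\,d\sigma(y)\bigg|^2\frac{d\xi}{|\xi|^{d+\alpha}}\ge0,
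$$
which gives \eqref{f21}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{le22}
Let $r\ge0$, and if $r=0$ assume that $0\notin\supp\mu$. Put
$$
d\nu(y)=\frac{d\mu(y)}{r^2+|y|^2}.
$$
Then for every $b\in\R^d$,
\begin{multline}\label{f22}
\frac{r^2}2\iint|y-z|^{1-s}\,d\nu(y)\,d\nu(z)
+\bigg(\int(b-y)\,d\nu(y)\bigg)\cdot\bigg(\int|y|^{1-s}(y-b)\,d\nu(y)\bigg)\\
\le M\int|y-b|\,d\nu(y).
\end{multline}
\end{lemma}

\begin{proof}
Let $w(y)=r^2+|y|^2$ and $\psi(y)=(y-b)/w(y)$. The field $\psi$ is bounded on $\supp\mu$, so the integrals below converge absolutely. Since the Riesz kernel is odd,
\begin{equation}\label{f23}
\begin{split}
M\int|y-b|\,d\nu(y)&\ge-\int\psi\cdot R^s\mu\,d\mu\\
&=\frac12\iint\frac{(\psi(y)-\psi(z))\cdot(y-z)}{|y-z|^{s+1}}\,d\mu(y)\,d\mu(z).
\end{split}
\end{equation}
Fix $y,z\in\supp\mu$, and write $u=y-z$, $v=y+z-b$. Then
\begin{gather*}
2w(y)w(z)(\psi(y)-\psi(z))=(w(y)+w(z))\,u-(w(y)-w(z))(v-b),\\
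w(y)-w(z)=(v+b)\cdot u.
\end{gather*}
Taking the scalar product with $u$ and using $(v\cdot u)^2\le|v|^2|u|^2$, we get
\begin{align*}
2w(y)w(z)(\psi(y)-\psi(z))\cdot u
&=(w(y)+w(z))|u|^2-(v\cdot u)^2+(b\cdot u)^2\\
&\ge\big(w(y)+w(z)-|v|^2\big)|u|^2\\
&=\big(2r^2+|b|^2-2(y-b)\cdot(z-b)\big)|u|^2.
\end{align*}
We drop the term $|b|^2$ and substitute into \eqref{f23}:
$$
M\int|y-b|\,d\nu(y)\ge\frac12\iint|y-z|^{1-s}\big[r^2-(y-b)\cdot(z-b)\big]\,d\nu(y)\,d\nu(z).
$$
Now apply Lemma~\ref{le21} to the measures $d\sigma_j=(y_j-b_j)\,d\nu(y)$, $j=1,\dots,d$, and sum over $j$. This yields \eqref{f22}.
\end{proof}

We can now prove the maximum principle.

\begin{theorem}\label{th23}
Let $d\ge1$ and $0<s<1$. Every non-negative measure $\mu$ in $\R^d$ with continuous, compactly supported density satisfies
$$
\sup_{x\in\R^d}|R^s\mu(x)|\le\frac{150}{s(1-s)^2}\,\sup_{x\in\supp\mu}|R^s\mu(x)|.
$$
\end{theorem}

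\begin{proof}
The idea is to use \eqref{f22} twice. If $b$ is the center of mass of $\nu$, only the first term on the left survives, and it bounds the density of $\mu$. If $r=0$, only the second term survives, and it contains $R^s\mu(0)$.

We begin with a normalization. The ratio $\mu(B(x,t))/t^s$ is continuous in $(x,t)$. It tends to $0$ uniformly in $x$ as $t\to0$ or $t\to\infty$, and it vanishes when $\dist(x,\supp\mu)\ge t$. Hence it attains its maximum. After multiplying $\mu$ by a constant we may assume that
\begin{equation}\label{f24}
\max_{x\in\R^d,\ t>0}\frac{\mu(B(x,t))}{t^s}=1.
\end{equation}
It follows that for $p>s$,
\begin{equation}\label{f25}
\int\min(1,|y|^{-p})\,d\mu(y)=p\int_1^\infty\frac{\mu(B(0,t))}{t^{p+1}}\,dt\le\frac p{p-s}.
\end{equation}
For $x\in\R^d$ and $\lambda>0$ let $\mu_{x,\lambda}(E)=\lambda^{-s}\mu(x+\lambda E)$. Then $R^s\mu_{x,\lambda}(y)=R^s\mu(x+\lambda y)$. Replacing $\mu$ by $\mu_{x,\lambda}$ therefore leaves $M$ unchanged, and it preserves \eqref{f24} and \eqref{f25}.

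\medskip
{\it Step 1: a lower bound for $M$.} Replace $\mu$ by $\mu_{x,\lambda}$, where $B(x,\lambda)$ is a ball giving the maximum in \eqref{f24}. Then $\mu(B)=1$ for $B=B(0,1)$. In Lemma~\ref{le22} take $r=1$ and $b=\nu(\R^d)^{-1}\int y\,d\nu(y)$. The second term in \eqref{f22} vanishes, and \eqref{f25} with $p=1$ gives
$$
\frac12\iint|y-z|^{1-s}\,d\nu(y)\,d\nu(z)\le M\int|y-b|\,d\nu(y)\le2M\int|y|\,d\nu(y)\le\frac{2M}{1-s}.
$$
By \eqref{f24}, $\mu(B\setminus B(y,t))\ge1-t^s$ for all $y$ and $t$. Hence
$$
\int_B|y-z|^{1-s}\,d\mu(z)\ge\int_0^1(1-t^s)\,(1-s)t^{-s}\,dt=s.
$$
Since $\nu\ge\mu/2$ on $B$, we have $\iint|y-z|^{1-s}\,d\nu(y)\,d\nu(z)\ge s/4$. Thus
\begin{equation}\label{f26}
M\ge\frac{s(1-s)}{16}.
\end{equation}

\medskip
{\it Step 2: an upper bound for $R^s\mu$.} Return to the original measure and fix $x\notin\supp\mu$; for $x\in\supp\mu$ there is nothing to prove. Choose $\lambda$ so that $\lambda^{2-s}\int|y-x|^{-2}\,d\mu(y)=1$, and replace $\mu$ by $\mu_{x,\lambda}$. Now $0\notin\supp\mu$, the measure $d\nu=|y|^{-2}\,d\mu$ has total mass $1$, and the vector to be estimated is
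$$
R^s\mu(0)=\int|y|^{1-s}y\,d\nu(y).
$$
On $B(0,1)$ we bound $|y|$ and $|y|^{1-s}$ by $1$, and outside this ball we use \eqref{f25} with $p=1$ and $p=1+s$. This gives
$$
\int|y|\,d\nu(y)\le1+\frac1{1-s}\le\frac2{1-s},\qquad
\int|y|^{1-s}\,d\nu(y)\le1+(1+s)\le3.
$$
Let $e$ be a unit vector with $e\cdot R^s\mu(0)=|R^s\mu(0)|$. In Lemma~\ref{le22} take $r=0$ and $b=e+\int y\,d\nu(y)$. Then $\int(b-y)\,d\nu(y)=e$ and $|b|\le3/(1-s)$, so \eqref{f22} becomes
$$
|R^s\mu(0)|\le M\int|y-b|\,d\nu(y)+(e\cdot b)\int|y|^{1-s}\,d\nu(y)\le\frac{5M+9}{1-s}.
$$
Finally, by \eqref{f26},
$$
|R^s\mu(0)|\le\frac M{1-s}\bigg(5+\frac{144}{s(1-s)}\bigg)\le\frac{150\,M}{s(1-s)^2}.\qedhere
$$
\end{proof}

\vspace{.2cm}
{\bf Remark.}
Without the normalization \eqref{f24}, inequality \eqref{f26} says that
$$
\mu(B(x,t))\le\frac{16\,t^s}{s(1-s)}\,\sup_{y\in\supp\mu}|R^s\mu(y)|,\quad x\in\R^d,\ t>0.
$$
The assumption $s<1$ is essential to the method: it is needed in Lemma~\ref{le21}, and in \eqref{f25} with $p=1$. The argument does not address Conjecture~\ref{conj11} for $1\le s<d-1$.

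\end{document}
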